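\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\title{The monotonicity principle for counter-rotating cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the non-self-adjoint sixth order eigenvalue problem that governs Taylor vortices near a rigid wall, with a monotone weight that may change sign. On the half-line, all its eigenvalues in the closed right half-plane are shown to be real and simple, for all wave numbers and all Taylor numbers. They interlace the eigenvalues of an explicit self-adjoint problem. We deduce the monotonicity principle (exchange of stabilities) for axisymmetric perturbations of the Couette flow between rigid counter-rotating cylinders of arbitrary radii, provided the ratio of the angular velocities is below an absolute negative constant. The proofs rest on a quotient of characteristic determinants whose imaginary part has a fixed sign.
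\end{abstract}

\tableofcontents

\section*{Introduction}

A steady flow obeys the \textit{monotonicity principle}, or the principle of exchange of stabilities, if its spectrum first reaches the imaginary axis at the origin as the driving parameter grows. The principle excludes a Hopf bifurcation at the threshold and reduces the search for the threshold to a stationary problem; see V.\,Yudovich's survey~\cite{Yudovich}. M.\,Tyaglov~\cite{Tyaglov} expressed it in finite dimensions through \textit{generalized Hurwitz polynomials}. The zeroes of these polynomials in the closed right half-plane are real and simple, and the class is characterized by a half-plane mapping property of an associated function. Here we find such a function for the classical test case of the principle, the Taylor problem~\cite{Taylor}.

Axisymmetric perturbations of the flow between rotating cylinders satisfy, up to a curvature term in $M$, the equations
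\begin{equation}\label{intro}
(M+\sigma)Mu=Wv,\qquad (M+\sigma)v=u,\qquad M=a^2-\frac{d^2}{dx^2},
\tag{T}
\end{equation}
with $u=u'=v=0$ on each rigid wall. The number $a>0$ is the wave number, $\sigma$ is the growth rate, and $W(x)$ is proportional to the angular velocity of the fluid. For a constant $W>0$ the problem is self-adjoint~\cite{PellewSouthwell}. For stress-free walls it is a symmetric quadratic pencil. Neither structure survives when the walls are rigid and $W$ varies. When the cylinders rotate in opposite directions, $W$ changes sign, and positivity arguments are lost as well.

In Section~\ref{sec:spectrum} we consider~\eqref{intro} on the half-line $x>0$ with a rigid wall at $x=0$. The weight is any nonincreasing, nonconstant $C^1$ function with $W(+\infty)\leqslant0$. The main result, Theorem~\ref{th:main}, says that
\begin{center}
\textit{all eigenvalues with $\Re\sigma>-a^2$ are real and simple.}
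\end{center}
The size of $W$ is not restricted, so this covers every unstable mode at every Taylor number. Theorem~\ref{th:order} gives the number of unstable eigenvalues in terms of the index of an explicit quadratic form. The weight $W=a^2T(1-x)$ is the classical limit of strong counter-rotation, whose stationary form was analysed by R.\,Duty and W.\,Reid~\cite{DutyReid}. Other weights describe roll cells in rotating boundary layers (Corollary~\ref{cor:layer}).

Section~\ref{sec:cylinders} is devoted to the exact equations, with curvature and two rigid walls. Let $\mu$ be the ratio of the angular velocities of the outer and the inner cylinder. Theorem~\ref{th:principle} states that there is an absolute constant $\mu_0<0$ such that \textit{the monotonicity principle holds for axisymmetric perturbations whenever $\mu\leqslant\mu_0$, whatever the radii of the cylinders}. Moreover, for any $N$ and all sufficiently negative $\mu$, every unstable eigenvalue stays real and simple up to $N$ times the critical Taylor number.

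The closest earlier results are the following. For cylinders rotating in the same direction, I.\,Herron and H.\,Ali~\cite{HerronAli} published a proof of the principle based on positive operators. For that case C.-S.\,Yih~\cite{Yih} had argued that the whole spectrum is real, but R.\,DiPrima and P.\,Hall~\cite{DiPrimaHall} found nonreal damped eigenvalues by numerical and perturbation methods. For counter-rotating cylinders, Yu.\,Barkovskii and V.\,Yudovich~\cite{BY1,BY2} studied the formation of Taylor vortices by means of oscillation kernels with a sign-changing weight. Their work concerns the stationary problem $\sigma=0$. In the recent study~\cite{BGIY} of the small-gap equations with counter-rotation, the principle is checked numerically. We know of no earlier proof for rigid counter-rotating cylinders, apart from what perturbation of the co-rotating case can give.

Our method was suggested by the Hermite--Poulain theorem~\cite{RahmanSchmeisser}, see Remark~\ref{rem:HP}. It also uses a standard identity of Rellich type and, in Section~\ref{sec:cylinders}, the energy identity of J.\,Synge~\cite{Synge}.

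Finally, we indicate what is not proved. The constant $\mu_0$ comes from a compactness argument and is not explicit, and the range $\mu_0<\mu<0$ is not covered. For two cylinders, unlike the half-line, our result is not uniform in $N$. The restriction to axisymmetric perturbations is essential: according to the computations in~\cite{BGIY}, non-axisymmetric modes become unstable first in a small gap when $\mu$ is below about $-0.8$.

\section{Auxiliary definitions and theorems}\label{sec:aux}

\begin{definition}
A real function $W\in C^1[0,\infty)$ is called \textit{admissible} if it is nonincreasing and nonconstant, and $-\infty\leqslant\lim\limits_{x\to\infty}W(x)\leqslant0$.
\end{definition}

In Sections~\ref{sec:aux}--\ref{sec:spectrum} we fix $a>0$ and an admissible $W$. We write
\[
b=a^2+\sigma,\qquad \PP=\{\sigma:\Re b>0\},\qquad \PP_+=\{\sigma\in\PP:\Im\sigma>0\}.
\]
The symbol $\|\cdot\|$ denotes the $L^2$ norm on the interval under consideration.

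\subsection{The equation and its bilinear forms}

For a function $v$ put
\[
u_v=bv-v'',\qquad \zeta_v=a^2u_v-u_v''.
\]
We omit the subscript when no confusion can arise. Note that $u_{\bar v}=b\bar v-\bar v''$ differs, in general, from $\overline{u_v}$. The system~\eqref{intro} becomes
\begin{equation}\label{ode}
b\zeta_v-\zeta_v''=Wv,
\end{equation}
and the word \textit{solution} refers to this equation. The column $Y_v=(v,v',u,u',\zeta,\zeta')^T$ of a solution satisfies $Y'=AY$, where
\begin{equation}\label{A}
A(x)=\begin{pmatrix}
0&1&0&0&0&0\\
b&0&-1&0&0&0\\
0&0&0&1&0&0\\
0&0&a^2&0&-1&0\\
0&0&0&0&0&1\\
-W(x)&0&0&0&b&0
\end{pmatrix}.
\end{equation}
We denote the standard basis of $\mathbb C^6$ by $e_1,\dots,e_6$. Convergence of spaces of solutions means convergence of the corresponding subspaces $\{Y_v(0)\}\subset\mathbb C^6$.

Introduce the expressions
\begin{align*}
\fb_I(v,\varphi)&=\int_I\bigl(u_v'u_\varphi'+a^2u_vu_\varphi-Wv\varphi\bigr)\,dx,\\
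\{v,\varphi\}&=\zeta_v'\varphi-\zeta_v\varphi'+u_v'u_\varphi,\\
H_v&=2v'\zeta'+u'^2-2bv\zeta-a^2u^2+2u\zeta+Wv^2.
\end{align*}
The form $\fb_I$ is bilinear and symmetric; no complex conjugation is involved.

\begin{lemma}
Let $v$ be a solution, and let $\varphi\in H^3(x_1,x_2)$. Then
\begin{equation}\label{green}
\fb_{(x_1,x_2)}(v,\varphi)=\{v,\varphi\}(x_2)-\{v,\varphi\}(x_1),
\end{equation}
and
\begin{equation}\label{rellich}
H_v'=W'v^2.
\end{equation}
\end{lemma}
\begin{proof}
We have $\{v,\varphi\}'=\zeta_v''\varphi-\zeta_v\varphi''+u_v''u_\varphi+u_v'u_\varphi'$. Substituting $\zeta_v''=b\zeta_v-Wv$, $\varphi''=b\varphi-u_\varphi$ and $u_v''=a^2u_v-\zeta_v$, we obtain the integrand of $\fb$. The same substitutions in $H_v'$ cancel all terms except $W'v^2$.
\end{proof}

Put $Q_j(v)=\|v^{(j+1)}\|^2+a^2\|v^{(j)}\|^2$ for $j=0,1,2$.

\begin{lemma}\label{lem:diss}
Let $I$ be a finite interval or a half-line. Let $v\in H^3(I)$ and $|W|^{1/2}v\in L^2(I)$, and let $v'$ vanish at the finite endpoints of $I$. Then
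\begin{equation}\label{form}
\fb_I(v,\bar v)=Q_2(v)+2b\,Q_1(v)+b^2Q_0(v)-\int_IW|v|^2dx.
\end{equation}
In particular, $\Im\fb_I(v,\bar v)>0$ if $\sigma\in\PP_+$ and $v\not\equiv0$.
\end{lemma}
\begin{proof}
Expand $u_v'u_{\bar v}'+a^2u_vu_{\bar v}$ in powers of $b$ and use the equalities $\int v'\bar v'''=-\|v''\|^2$ and $\int v\bar v''=-\|v'\|^2$. The imaginary part of~\eqref{form} is $2\Im b\,(Q_1+\Re b\cdot Q_0)$.
\end{proof}

\subsection{Decaying solutions}

Let $\VV$ be the Hilbert space of functions $v\in H^3(0,\infty)$ with $|W|^{1/2}v\in L^2$.

\begin{definition}
We denote by $\YY=\YY_\infty$ the space of solutions that belong to $\VV$. For $0<L<\infty$, we denote by $\YY_L$ the space of solutions with $v(L)=v'(L)=v''(L)=0$.
\end{definition}

\begin{theorem}\label{th:decay}
Let $\sigma\in\PP$. Then $\dim\YY=3$, and $\YY_L\to\YY$ as $L\to\infty$. Near every point of $\PP$ the space $\YY$ has a basis $y_1,y_2,y_3$ such that the vectors $Y_{y_j}(0)$ are holomorphic in $\sigma$ and real for real $\sigma$. Moreover,
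\begin{equation}\label{green.inf}
\fb_{(x,\infty)}(v,\varphi)=-\{v,\varphi\}(x)\qquad\text{for}\quad v\in\YY,\ \varphi\in\VV.
\end{equation}
\end{theorem}
\begin{proof}
Functions with bounded support are dense in $\VV$, so~\eqref{green.inf} follows from~\eqref{green}.

Fix $\sigma_0\in\PP$ and write $a^2+\sigma_0=|b_0|e^{i\theta}$ with $|\theta|<\pi/2$. Choose $X$ such that $W\leqslant a^2|b_0|^2/4$ on $[X,\infty)$. Let $\VV_X$ be the analogue of $\VV$ on $[X,\infty)$, and let $\VV_X^0$ be its subspace defined by $v=v'=v''=0$ at $X$. For $\sigma=\sigma_0$ and $v\in\VV_X^0$, the formula~\eqref{form} gives
\[
\Re\bigl(e^{-i\theta}\fb_{(X,\infty)}(v,\bar v)\bigr)\geqslant\cos\theta\,\Bigl(Q_2(v)+\tfrac12|b_0|^2Q_0(v)+\int_X^\infty|W||v|^2dx\Bigr).
\]
Thus the form is coercive on $\VV_X^0$ at $\sigma_0$, and therefore for all $\sigma$ close to $\sigma_0$.

Take real smooth functions $f_1,f_2,f_3$ that vanish for $x\geqslant X+1$ and satisfy $f_j^{(i-1)}(X)=\delta_{ij}$, $1\leqslant i,j\leqslant3$. By the Lax--Milgram theorem there is a unique $y_j\in f_j+\VV_X^0$ such that
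\begin{equation}\label{weak}
\fb_{(X,\infty)}(y_j,\varphi)=0\qquad\text{for all}\quad\varphi\in\VV_X^0.
\end{equation}
It is holomorphic in $\sigma$ and real for real $\sigma$. It solves~\eqref{ode} in the sense of distributions, hence classically, and we continue it as a solution to $[0,\infty)$. By~\eqref{green.inf}, every element of $\YY$ satisfies~\eqref{weak}. Hence $y_1,y_2,y_3$ is a basis of $\YY$.

For $L>X+1$, replace $\VV_X^0$ by its subspace of functions vanishing on $[L,\infty)$. The same construction then yields a basis $y_j^L$ of $\YY_L$, extended by zero beyond $L$. The union of these subspaces is dense in $\VV_X^0$, so $y_j^L\to y_j$ in $\VV_X$ by C\'ea's lemma.

It remains to note that~\eqref{green} with $\varphi=f_1,f_2,f_3$ expresses the values $u'(X)$, $\zeta(X)$, $\zeta'(X)$ of a solution through the form $\fb_{(X,X+1)}$. Consequently, $Y_{y_j}(X)$ is holomorphic in $\sigma$ and is the limit of $Y_{y_j^L}(X)$. The same then holds at $x=0$.
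\end{proof}

\begin{corol}\label{cor:H}
If $\sigma\in\PP$ is real and $v\in\YY$ is real and nonzero, then $H_v(0)>0$.
\end{corol}
\begin{proof}
For a real $v\in\YY_L$ we have $H_v(L)=u'(L)^2\geqslant0$. So~\eqref{rellich} gives $H_v(0)\geqslant\int_0^\xi|W'|v^2dx$ for every $\xi<L$. By Theorem~\ref{th:decay}, this inequality extends to real $v\in\YY$ and all $\xi$. Its right-hand side is positive for large $\xi$, since $W'\not\equiv0$ and a nonzero solution cannot vanish on an interval.
\end{proof}

\section{Characteristic determinants. Associated function}\label{sec:assoc}

The \textit{half-line problem} consists in finding $\sigma\in\PP$ and $v\not\equiv0$ such that
\begin{equation}\label{problem}
v\in\YY,\qquad v(0)=u(0)=u'(0)=0.
\end{equation}
For three linear expressions $\ell_1,\ell_2,\ell_3$ in the components of $Y$, let $[\ell_1,\ell_2,\ell_3]$ be the determinant of their values at $x=0$ on the basis $y_1,y_2,y_3$ of Theorem~\ref{th:decay}. Put
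\[
E(\sigma)=[v,u,u'],\qquad E^*(\sigma)=[v,v',\zeta],\qquad D(\sigma)=[v,v',u'-au].
\]
These holomorphic functions are defined locally, up to a common nonvanishing factor.

\begin{definition}
The \textit{multiplicity} of an eigenvalue of~\eqref{problem} is its order as a zero of $E$. The function
\[
\Phi(\sigma)=\frac{E(\sigma)}{D(\sigma)}
\]
is called the function \textit{associated} with the problem~\eqref{problem}.
\end{definition}

The determinant $D$ belongs to a symmetric problem. Let $\XX$ be the three-dimensional space of solutions with
\begin{equation}\label{robin}
v(0)=v'(0)=0,\qquad u'(0)=au(0).
\end{equation}
Then $D(\sigma)=0$ if and only if $\XX\cap\YY\neq\{0\}$. For $v\in\XX$ we have
\begin{equation}\label{robin.flux}
\{v,\bar v\}(0)=a|v''(0)|^2\in\mathbb R.
\end{equation}

\begin{lemma}\label{lem:transv}
If $\sigma\in\PP_+$ and $0<L\leqslant\infty$, then $\XX\cap\YY_L=\{0\}$. In particular, all zeroes of $D$ in $\PP$ are real, and $\Phi$ is meromorphic in $\PP$ and real on the real axis.
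\end{lemma}
\begin{proof}
Let $v\in\XX\cap\YY_L$. By~\eqref{green}, \eqref{green.inf} and~\eqref{robin.flux}, the number $\fb_{(0,L)}(v,\bar v)=-a|v''(0)|^2$ is real. So $v\equiv0$ by Lemma~\ref{lem:diss}. The lower half of $\PP$ is treated by conjugation.
\end{proof}

If $D(\sigma)\neq0$, there are unique $\psi,\chi\in\YY$ such that, at $x=0$,
\begin{equation}\label{psichi}
\begin{aligned}
&\psi=0,&&\psi'=1,&&u_\psi'-au_\psi=0,\\
&\chi=0,&&\chi'=0,&&u_\chi'-au_\chi=1.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:recip}
If $D(\sigma)\neq0$, then $u_\psi(0)=\zeta_\chi(0)=\Phi(\sigma)$. Consequently, $E^*\equiv E$.
\end{lemma}
\begin{proof}
By Cramer's rule, $u_\psi(0)=E/D$ and $\zeta_\chi(0)=E^*/D$. Since $\fb$ is symmetric, \eqref{green.inf} gives $\{\chi,\psi\}(0)=\{\psi,\chi\}(0)$. This means that $-\zeta_\chi+u_\chi'u_\psi=au_\psi u_\chi$ at $x=0$, that is,
\[
\zeta_\chi(0)=u_\psi(0)\bigl(u_\chi'(0)-au_\chi(0)\bigr)=u_\psi(0).\qedhere
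\]
\end{proof}

\begin{lemma}\label{lem:coprime}
The functions $E$ and $D$ have no common zeroes in $\PP$. Also, $\dim(\XX\cap\YY)\leqslant1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:transv} we may take $\sigma$ real. Let $\varphi\in\XX\cap\YY$ be real and nonzero. By~\eqref{robin} and Corollary~\ref{cor:H},
\[
0<H_\varphi(0)=2u_\varphi(0)\zeta_\varphi(0).
\]
Hence $\zeta_\varphi(0)\neq0$, which proves the second assertion. Suppose that, for the same $\sigma$, the problem~\eqref{problem} has a real solution $v\not\equiv0$. Then $0<H_v(0)=2v'(0)\zeta_v'(0)$, so $v'(0)\neq0$. Now $\{v,\varphi\}(0)=0$, while $\{\varphi,v\}(0)=-\zeta_\varphi(0)v'(0)\neq0$. This contradicts~\eqref{green.inf} and the symmetry of $\fb$.
\end{proof}

\section{Spectrum of the half-line problem}\label{sec:spectrum}

\subsection{General theory}

The next theorem is the central step. It shows that $1/\Phi$ has, within $\PP$, the mapping property of the $R$-functions used in~\cite{Tyaglov}.

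\begin{theorem}\label{th:R}
If $\sigma\in\PP_+$, then $\Im\Phi(\sigma)>0$.
\end{theorem}
\begin{proof}
Fix $\sigma\in\PP_+$ and $0<L\leqslant\infty$. By Lemma~\ref{lem:transv}, at every point $x$ the space $\mathbb C^6$ is the direct sum of $\{Y_v(x):v\in\XX\}$ and $\{Y_v(x):v\in\YY_L\}$. Let $\Pi(x)$ be the projection onto the first summand along the second one, and put
\[
h_L(x)=\tr\bigl(A(x)\Pi(x)\bigr).
\]
Both summands are transported by the system $Y'=AY$, so $\Pi'=A\Pi-\Pi A$. Since $\tr\bigl(A(A\Pi-\Pi A)\bigr)=0$ and $A'=-W'e_6e_1^T$, we get
\begin{equation}\label{h.prime}
h_L'(x)=\tr(A'\Pi)=-W'(x)\,e_1^T\Pi(x)e_6.
\end{equation}

\smallskip
\textit{Step 1. The function $\Im h_L$ is nonincreasing, and $\Im h_\infty$ is not constant.}
Fix $\xi\in(0,L)$ and write
\[
e_6=Y_{g_-}(\xi)-Y_{g_+}(\xi),\qquad g_-\in\XX,\quad g_+\in\YY_L.
\]
Let $g=g_-$ on $[0,\xi]$ and $g=g_+$ on $[\xi,L)$. Among the components of $Y_g$ only $\zeta_g'$ jumps at $\xi$. Hence $g\in H^3(0,L)$, $g\not\equiv0$, and $g(\xi)=e_1^T\Pi(\xi)e_6$. Green's formul\ae~\eqref{green} and~\eqref{green.inf} on the two sides of $\xi$, together with~\eqref{robin.flux}, give
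\[
\fb_{(0,L)}(g,\bar g)+a|g''(0)|^2=\{g_-,\bar g\}(\xi)-\{g_+,\bar g\}(\xi)=\overline{g(\xi)}.
\]
By Lemma~\ref{lem:diss}, $\Im g(\xi)<0$. The claim follows from~\eqref{h.prime}, since $W'\leqslant0$ and $W'\not\equiv0$.

\smallskip
\textit{Step 2. If $L<\infty$, then $\Im h_L(L)>0$.}
At $x=L$ the operator $P=I-\Pi$ is a projection onto the span of $e_4,e_5,e_6$. By~\eqref{A},
\[
Ae_4=e_3,\qquad Ae_5=-e_4+be_6,\qquad Ae_6=e_5.
\]
Since $\tr A=0$, we obtain
\[
h_L(L)=-\tr(PAP)=-\sum_{j=4}^6e_j^TPAe_j=-e_4^TPe_3=e_4^T\Pi e_3.
\]
Let $y\in\XX$ be the solution with $Y_y(L)=\Pi e_3=e_3-Pe_3$. Then $y(L)=y'(L)=0$, $y''(L)=-1$, and $u_y'(L)=h_L(L)$. Therefore $\{y,\bar y\}(L)=h_L(L)$, and
\[
h_L(L)=\fb_{(0,L)}(y,\bar y)+a|y''(0)|^2.
\]
This number has a positive imaginary part by Lemma~\ref{lem:diss}.

\smallskip
\textit{Step 3. We have $\Im h_\infty(0)>0$.}
By Steps~1 and~2, $\Im h_L(x)>0$ for $0\leqslant x\leqslant L<\infty$. The spaces $\YY_L$ converge to $\YY$, which is complementary to $\XX$. Hence $h_L(x)\to h_\infty(x)$ for each $x$, and $\Im h_\infty\geqslant0$ everywhere. Being nonincreasing and nonconstant, this function is positive at $x=0$.

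\smallskip
\textit{Step 4. We have $h_\infty(0)=a+2\Phi(\sigma)$.}
By~\eqref{robin}, the range of $\Pi=\Pi(0)$ has the basis $f=e_3+ae_4$, $e_5$, $e_6$. The coordinates with respect to this basis are the third, fifth and sixth components of a vector. From~\eqref{A} we find
\[
Af=-e_2+a^2e_4+ae_3=af-e_2.
\]
Therefore
\[
h_\infty(0)=e_3^T\Pi Af+e_5^T\Pi Ae_5+e_6^T\Pi Ae_6=a-e_3^T\Pi e_2-e_5^T\Pi e_4.
\]
By~\eqref{psichi}, $\Pi e_2=e_2-Y_\psi(0)$ and $\Pi e_4=e_4-Y_\chi(0)$. Thus $h_\infty(0)=a+u_\psi(0)+\zeta_\chi(0)$, and Lemma~\ref{lem:recip} proves the claim.

\smallskip
Steps~3 and~4 give $2\Im\Phi(\sigma)=\Im h_\infty(0)>0$.
\end{proof}

We can now establish the main theorem.

\begin{theorem}\label{th:main}
Let $a>0$, and let $W$ be admissible. Then all eigenvalues of the problem~\eqref{problem} in the half-plane $\Re\sigma>-a^2$ are real and simple. The zeroes of $D$ in this half-plane are also real and simple, and they strictly interlace the eigenvalues.
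\end{theorem}
\begin{proof}
By Lemma~\ref{lem:coprime}, the zeroes and the poles of $\Phi$ are exactly the zeroes of $E$ and of $D$, with the same orders. They are real by Theorem~\ref{th:R} and Lemma~\ref{lem:transv}.

Let $\sigma_0\in\PP$ be real, and let $c(\sigma-\sigma_0)^m$, $m\neq0$, be the first nonconstant term of the Laurent series of $\Phi$ at $\sigma_0$. The coefficients of this series are real, so Theorem~\ref{th:R} implies $c\sin m\theta\geqslant0$ for $0<\theta<\pi$. Hence either $m=1$ and $c>0$, or $m=-1$ and $c<0$. Thus the zeroes and the poles of $\Phi$ are simple, $\Phi'>0$ at its regular real points, and $\Phi$ increases from $-\infty$ to $+\infty$ between consecutive poles.
\end{proof}

\begin{remark}\label{rem:HP}
Let $E_0(x)$ be the determinant $[v,v',u]$ evaluated at the point $x$. Differentiating its rows and using $E^*=E$, we find that, at $x=0$,
\[
D=E_0'-aE_0,\qquad 2E=a^2E_0-E_0''.
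\]
So the determinant of the rigid wall is obtained from that of the symmetric conditions $v=v'=v''=0$ by applying $M$ in the position of the wall. The operator $M$ is a polynomial in $d/dx$ with real roots. By the Hermite--Poulain theorem~\cite{RahmanSchmeisser}, such operators preserve real-rootedness of polynomials. This analogy, which the proof does not use, explains the choice of~\eqref{robin}.
\end{remark}

\subsection{The number of unstable eigenvalues}

In this section $\sigma$ and all functions are real. Put
\[
\fa_\sigma(v,\varphi)=\fb_{(0,\infty)}(v,\varphi)+a\,u_v(0)u_\varphi(0),\qquad \VV_0=\{v\in\VV:v(0)=v'(0)=0\}.
\]
By~\eqref{green.inf}, the kernel of $\fa_\sigma$ on $\VV_0$ is $\XX\cap\YY$.

\begin{lemma}\label{lem:large}
We have $\Phi(\sigma)=\sqrt b+O(b^{1/4})$ as $\sigma\to+\infty$.
\end{lemma}
\begin{proof}
If $v\in\VV$ and $v(0)=0$, then $\int u_vv\,dx\geqslant b\|v\|^2$, so $\|v\|\leqslant\|u_v\|/b$. Hence
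\begin{equation}\label{coerc}
\fa_\sigma(v,v)\geqslant\|u_v'\|^2\qquad\text{whenever}\quad a^2b^2\geqslant W(0).
\end{equation}
For such $\sigma$ we have $D(\sigma)\neq0$. Moreover, $\fa_\sigma(\psi,\varphi)=0$ for all $\varphi\in\VV_0$ by~\eqref{green.inf} and~\eqref{psichi}. Therefore $\psi$ minimizes $\fa_\sigma(v,v)$ on $\psi+\VV_0$.

Put $\beta=\sqrt b$. Fix a smooth function $\vartheta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The function $v=\beta^{-1}(1-e^{-\beta x})\vartheta(x)$ belongs to $\psi+\VV_0$, and $u_v=\beta\vartheta+O(1)$ in the $C^1$ norm. So $\fa_\sigma(v,v)=O(\beta^2)$, and~\eqref{coerc} gives $\|u_\psi'\|=O(\beta)$. Integration by parts shows that
\[
1=\psi'(0)=\int_0^\infty e^{-\beta x}u_\psi\,dx=\frac{u_\psi(0)}{\beta}+\frac1\beta\int_0^\infty e^{-\beta x}u_\psi'\,dx.
\]
Hence $|u_\psi(0)-\beta|\leqslant\|u_\psi'\|/\sqrt{2\beta}=O(\beta^{1/2})$.
\end{proof}

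\begin{theorem}\label{th:order}
Let $\kappa$ be the maximal dimension of a subspace of $\VV_0$ on which the form
\begin{equation}\label{index}
\int_0^\infty\bigl(v'''^2+3a^2v''^2+3a^4v'^2+(a^6-W)v^2\bigr)dx+a\,v''(0)^2
\end{equation}
is negative definite. Then $\kappa<\infty$. The number of eigenvalues of~\eqref{problem} in the open right half-plane equals $\kappa+1$ if $D(0)=0$ or $\Phi(0)<0$, and it equals $\kappa$ otherwise.
\end{theorem}
\begin{proof}
By~\eqref{form}, the form~\eqref{index} is $\fa_0(v,v)$. For $\sigma\geqslant0$ write $\fa_\sigma=\mathfrak p_\sigma-\mathfrak k$ on $\VV_0$, where $\mathfrak k(v,v)=\int(W-a^6/4)_+v^2dx$. The weight in $\mathfrak k$ has bounded support, so $\mathfrak k$ is compact. By~\eqref{form}, the form $\mathfrak p_\sigma$ is coercive and strictly increasing in $\sigma$.

By the minimax principle, the positive eigenvalues $\nu_j(\sigma)$ of $\mathfrak k$ relative to $\mathfrak p_\sigma$ are continuous and strictly decreasing, and they tend to $0$ as $\sigma\to+\infty$. Exactly $\kappa$ of them exceed $1$ at $\sigma=0$, so $\kappa$ is finite. Further, $D(\sigma)=0$ if and only if $\nu_j(\sigma)=1$ for some $j$, and this $j$ is unique by Lemma~\ref{lem:coprime}. So $D$ has exactly $\kappa$ positive zeroes.

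These zeroes split $(0,\infty)$ into $\kappa+1$ intervals, on each of which $\Phi$ increases. It tends to $+\infty$ at the right end of every interval, by Lemma~\ref{lem:large} in the case of the unbounded one. It tends to $-\infty$ at every left end other than $0$. Hence $\Phi$ has one zero in each of the last $\kappa$ intervals. It has a zero in the first interval if and only if $\Phi(+0)<0$, the value $-\infty$ included.
\end{proof}

\subsection{Rotating boundary layers}

Consider a parallel flow with velocity $U(x)$ at distance $x$ from a rigid plane. The frame rotates about the spanwise axis with angular velocity $\Omega>0$, against the vorticity of the flow, and the viscosity equals $1$; cf.~\cite{PotterChawla}. For perturbations independent of the streamwise coordinate, the streamwise and normal velocities $u_1,u_2$ satisfy
\begin{equation}\label{layer}
(M+\sigma)Mu_2=-2\Omega a^2u_1,\qquad (M+\sigma)u_1=(2\Omega-U')u_2,
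\end{equation}
with $u_1=u_2=u_2'=0$ at $x=0$ and $u_2\in H^3(0,\infty)$.

\begin{corol}\label{cor:layer}
Let $U\in C^2[0,\infty)$ be concave and nonconstant, with $U'(x)\to0$ as $x\to\infty$. Then all eigenvalues of~\eqref{layer} with $\Re\sigma>-a^2$ are real and simple.
\end{corol}
\begin{proof}
The function $v=u_2$ solves~\eqref{ode} with the bounded admissible weight $W=2\Omega a^2(U'-2\Omega)$, and $v=v'=\zeta_v=0$ at $x=0$. So the characteristic determinant is $E^*$, which equals $E$ by Lemma~\ref{lem:recip}. Now apply Theorem~\ref{th:main}.
\end{proof}

\section{Counter-rotating cylinders}\label{sec:cylinders}

\subsection{The equations and a priori bounds}

Let the cylinders have radii $r_1<r_2$ and angular velocities $\Omega_1>0>\Omega_2$. Put $\eta=r_1/r_2$ and $\mu=\Omega_2/\Omega_1$. The Couette flow has the angular velocity
\[
\Omega(r)=c\Bigl(1-\frac{r_0^2}{r^2}\Bigr),\qquad c=\Omega_1\frac{\mu-\eta^2}{1-\eta^2}<0,\qquad \frac{r_0^2}{r_1^2}=\frac{1-\mu}{\eta^2-\mu}.
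\]
Perturbations proportional to $e^{\lambda t+ikz}$, $k>0$, satisfy~\cite[Chapter~VII]{Chandrasekhar}
\[
(\nu\mathcal M+\lambda)\mathcal Mu_r=2k^2\Omega u_\theta,\qquad(\nu\mathcal M+\lambda)u_\theta=-2cu_r,
\]
with $u_r=u_r'=u_\theta=0$ on both cylinders. Here $\nu$ is the viscosity and $\mathcal M=k^2+r^{-2}-r^{-1}\partial_r-\partial_r^2$.

We take as the unit of length the distance $d=r_0-r_1$ from the inner cylinder to the surface where $\Omega$ vanishes. Put
\[
x=\frac{r-r_1}d,\quad \delta=\frac d{r_1},\quad L=\frac{r_2-r_1}d,\quad a=kd,\quad\sigma=\frac{\lambda d^2}\nu,\quad T=-\frac{4c\Omega_1d^4}{\nu^2}.
\]
For the unknowns $v=\sqrt r\,u_\theta$ and $u=-2cd^2\nu^{-1}\sqrt r\,u_r$ we obtain the problem
\begin{equation}\label{couette}
\begin{gathered}
(M_\delta+\sigma)M_\delta u=a^2Tw\,v,\qquad(M_\delta+\sigma)v=u,\\
u=u'=v=0\quad\text{at}\quad x=0\ \text{ and }\ x=L,
\end{gathered}
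\end{equation}
where $M_\delta=q-d^2/dx^2$ and
\[
q(x)=a^2+\frac{3\delta^2}{4(1+\delta x)^2},\qquad w(x)=\frac{\Omega}{\Omega_1}=\frac{(1+\delta)^2(1+\delta x)^{-2}-1}{\delta(2+\delta)}.
\]
The function $w$ is decreasing and convex, with $w(0)=1$ and $w(1)=0$. As $\delta\to0$, it tends to $1-x$ locally uniformly together with its derivative. We admit the value $\delta=0$, with $w=1-x$; this gives the small-gap equations, in which $L=1-\mu$.

From $2\delta+\delta^2=(1-\eta^2)/(\eta^2-\mu)$ and $L=(1-\eta)/(\eta\delta)$ it follows that
\begin{equation}\label{delta.L}
\delta\leqslant\frac{1-\eta^2}{2|\mu|}\leqslant\frac1{2|\mu|},\qquad L\geqslant\frac{2|\mu|}{\eta(1+\eta)}\geqslant|\mu|.
\end{equation}

From now on $\zeta=M_\delta u$. The column $Y=(v,v',u,u',\zeta,\zeta')^T$ satisfies the system with the matrix~\eqref{A}, in which $a^2$, $b$, $W$ are replaced by $q$, $q+\sigma$, $a^2Tw$. Let $\ZZ$ be the space of solutions of this system with $u=u'=v=0$ at $L$. Its basis with $Y(L)=e_2,e_5,e_6$ defines the determinant $\Delta(\sigma)=[v,u,u']$. This is a real entire function of $\sigma$ that depends continuously on $a$ and $T$. Its zeroes are the eigenvalues of~\eqref{couette}, and their orders are the multiplicities.

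Put $s=\Re\sigma$ and $\mathcal E=|v'|^2+(q+s)|v|^2$. For an element of $\ZZ$, multiply the first equation~\eqref{couette} by $\bar u$ and integrate by parts over $(X,L)$, using the second equation on the right-hand side. The real part of the result is Synge's identity~\cite{Synge}
\begin{equation}\label{synge}
\int_X^L\Bigl(|\zeta|^2+s\bigl(|u'|^2+q|u|^2\bigr)+\tfrac12a^2Tw''|v|^2-a^2Tw\,\mathcal E\Bigr)dx=R.
\end{equation}
Here $R$ is a Hermitian form in $Y(X)$ whose coefficients are polynomials in $\sigma$, $\bar\sigma$, $a^2T$, $w(X)$ and $w'(X)$. It vanishes if $u=u'=v=0$ at $X$.

Fix $\delta_0\in(0,1]$ such that $w(x)\leqslant\frac54-x$ on $[0,3]$ for all $\delta\leqslant\delta_0$.

\begin{lemma}\label{lem:apriori}
Let $\delta\leqslant\delta_0$, $L\geqslant3$ and $0<T\leqslant T_*$. If $\sigma$ is an eigenvalue of~\eqref{couette} with $\Re\sigma\geqslant0$, then
\[
a^2|a^2+\sigma|\leqslant T\qquad\text{and}\qquad a^2T\geqslant\gamma,
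\]
where $\gamma>0$ depends only on $T_*$. Thus $(a,T,\sigma)$ lies in a compact subset of $(0,\infty)^2\times\mathbb C$ that depends only on $T_*$.
\end{lemma}
\begin{proof}
For an eigenfunction we have $u\not\equiv0$, and~\eqref{synge} with $X=0$ gives
\begin{equation}\label{basic}
\|\zeta\|^2\leqslant a^2T\int_0^Lw\,\mathcal E\,dx.
\end{equation}
The second equation~\eqref{couette} implies $\int u\bar v\,dx=\int(|v'|^2+q|v|^2)dx+\sigma\|v\|^2$. Hence $|a^2+\sigma|\,\|v\|\leqslant\|u\|$ and $\int\mathcal E\,dx\leqslant\|u\|\,\|v\|$. Similarly, $\|\zeta\|\geqslant a^2\|u\|$. Since $w\leqslant1$, the inequality~\eqref{basic} yields
\[
a^4\|u\|^2\leqslant\frac{a^2T\|u\|^2}{|a^2+\sigma|},
\]
which is the first bound. In particular, $q\leqslant\sqrt{T_*}+1$.

Now put $J=\int_0^3\mathcal E\,dx$. Then $|v(x)|^2\leqslant3J$ on $[0,3]$, and
\[
\int_0^3(3-x)\mathcal E\,dx=\Re\int_0^3(3-x)u\bar v\,dx+\tfrac12|v(3)|^2.
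\]
Since $u''=qu-\zeta$ and $u(0)=u'(0)=0$, Gronwall's inequality gives $\|u\|_{L^2(0,3)}\leqslant C_1\|\zeta\|$. Here and below $C_1,C_2$ depend only on $T_*$. We have $w\leqslant(3-x)-\frac74$ on $[0,3]$ and $w<0$ on $[3,L]$. Therefore
\[
\int_0^Lw\,\mathcal E\,dx\leqslant C_2\|\zeta\|\sqrt J+\tfrac32J-\tfrac74J\leqslant C_2^2\|\zeta\|^2.
\]
Together with~\eqref{basic}, this shows that $a^2T\geqslant C_2^{-2}$.
\end{proof}

\subsection{Reality of the unstable eigenvalues}

\begin{lemma}\label{lem:limit}
Let $\delta_n\to0$, $L_n\to\infty$, $a_n\to a>0$ and $T_n\to T>0$, and let $\Delta_n$ be the corresponding determinants. Let $E$ be the determinant of the half-line problem with $W=a^2T(1-x)$. Suppose that $\Re\sigma_*\geqslant0$, and let $m\geqslant0$ be the order of $\sigma_*$ as a zero of $E$. Then every sufficiently small disc centred at $\sigma_*$ contains exactly $m$ zeroes of $\Delta_n$, counted with multiplicities, for all large $n$.
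\end{lemma}
\begin{proof}
Denote by $\ZZ_n(\sigma)$ the space $\ZZ$ for the $n$th set of parameters. We first show that
\begin{equation}\label{conv}
\ZZ_n(\sigma_n)\to\YY(\sigma)\qquad\text{whenever}\quad\sigma_n\to\sigma,\quad\Re\sigma>-a^2/2.
\end{equation}
Let $n$ be so large that $L_n>2$ and $s=\Re\sigma_n\geqslant-a_n^2/2$. Take an element of $\ZZ_n(\sigma_n)$ and put $K=\int_2^{L_n}(|u'|^2+q|u|^2)dx$. With norms on $(2,L_n)$, integration by parts gives
\[
K\leqslant\|\zeta\|\,\|u\|+|Y(2)|^2\leqslant\frac{\|\zeta\|^2}{2a_n^2}+\frac K2+|Y(2)|^2.
\]
Hence $\|\zeta\|^2+sK\geqslant\frac12a_n^2K-2a_n^2|Y(2)|^2$. On $(2,L_n)$ we also have $w''\geqslant0$ and $-w\,\mathcal E\geqslant\frac12a_n^2|w||v|^2$. So~\eqref{synge} with $X=2$ implies
\begin{equation}\label{tail}
\int_2^{L_n}\bigl(|u'|^2+|u|^2+|w||v|^2\bigr)dx\leqslant C|Y(2)|^2,
\end{equation}
with $C$ independent of $n$.

The Grassmannian of three-dimensional subspaces of $\mathbb C^6$ is compact. Consider any limit point of the sequence $\ZZ_n(\sigma_n)$. The coefficients of the systems converge locally uniformly, so this limit point consists of solutions of~\eqref{ode} with $W=a^2T(1-x)$. By~\eqref{tail} and Fatou's lemma, these solutions satisfy $u\in H^1(2,\infty)$ and $\int_2^\infty(x-1)|v|^2dx<\infty$. The equation $v''=bv-u$ then shows that $v\in H^2$, and next that $v\in H^3$. Thus the limit point is contained in $\YY(\sigma)$. It coincides with $\YY(\sigma)$, because both spaces have dimension three. This proves~\eqref{conv}.

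Since $\YY(\sigma)$ is continuous in $\sigma$, the convergence~\eqref{conv} is uniform on a small closed disc centred at $\sigma_*$. Choose three components of $Y(0)$ that are coordinates on $\YY(\sigma_*)$. After shrinking the disc, they are coordinates on $\YY(\sigma)$ and on $\ZZ_n(\sigma)$ for all $\sigma$ in the disc and all large $n$. Normalize the bases of these spaces by means of these coordinates. This multiplies $E$ and $\Delta_n$ by nonvanishing holomorphic factors, and the normalized determinants converge uniformly. The assertion follows from Hurwitz's theorem on the zeroes of a uniform limit.
\end{proof}

\begin{theorem}\label{th:couette}
For every $T_*>0$ there exists $\varepsilon>0$ with the following property. If $0\leqslant\delta\leqslant\varepsilon$, $L\geqslant1/\varepsilon$ and $0<T\leqslant T_*$, then for every $a>0$ all eigenvalues of~\eqref{couette} in the closed right half-plane are real and simple. In particular, this holds for all $\mu\leqslant-1/\varepsilon$ and all $\eta\in(0,1)$.
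\end{theorem}
\begin{proof}
Suppose the contrary. Then there are $\delta_n\to0$, $L_n\to\infty$, $T_n\leqslant T_*$, $a_n>0$ and zeroes $\sigma_n$ of $\Delta_n$ with $\Re\sigma_n\geqslant0$, each of which is nonreal or multiple. By Lemma~\ref{lem:apriori} we may assume that $(a_n,T_n,\sigma_n)\to(a,T,\sigma_*)$, where $a,T>0$.

By Lemma~\ref{lem:limit}, $\sigma_*$ is an eigenvalue of the half-line problem with the admissible weight $a^2T(1-x)$. By Theorem~\ref{th:main}, it is real and simple. So, for large $n$, a small disc centred at $\sigma_*$ contains exactly one zero of $\Delta_n$, counted with multiplicity. But this disc contains both $\sigma_n$ and $\bar\sigma_n$, which is a contradiction. The last assertion follows from~\eqref{delta.L}.
\end{proof}

\subsection{Application to bifurcation theory}

Fix $\eta$ and $\mu$. Then $\delta$ and $L$ are fixed, and the Taylor number $T$ is proportional to the square of the Reynolds number. Let $T_c$ be the infimum of those $T>0$ for which~\eqref{couette} has an eigenvalue in the closed right half-plane for some $a>0$.

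\begin{theorem}[Monotonicity principle]\label{th:principle}
There exists an absolute constant $\mu_0<0$ such that the following assertions hold for all $\mu\leqslant\mu_0$ and all $\eta\in(0,1)$.
\begin{itemize}
\item[$1)$] We have $0<T_c<\infty$.
\item[$2)$] For $T=T_c$ and every $a>0$, all eigenvalues lie in the open left half-plane, with the possible exception of a simple eigenvalue $\sigma=0$. The exception occurs for at least one $a$.
\end{itemize}
Thus $T_c$ is the least Taylor number for which the stationary problem $\sigma=0$ has a nontrivial solution.

Moreover, for every $N\geqslant1$ there exists $\mu_N\leqslant\mu_0$ such that, if $\mu\leqslant\mu_N$ and $T\leqslant NT_c$, then all eigenvalues in the closed right half-plane are real and simple, for all $a>0$ and $\eta\in(0,1)$.
\end{theorem}
\begin{proof}
Take $a=1$ and a nonzero smooth function supported in $(0,1)$. Choose $T_0$ so large that the form~\eqref{index} with $W=T_0(1-x)$ is negative on this function. By Theorem~\ref{th:order}, the half-line problem then has a positive eigenvalue. By Lemma~\ref{lem:limit}, the problem~\eqref{couette} with $a=1$ and $T=T_0$ has an eigenvalue with positive real part whenever $\delta$ and $1/L$ are small enough.

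In view of~\eqref{delta.L}, we can choose $\mu_0$ so that for $\mu\leqslant\mu_0$ this conclusion holds, together with Lemma~\ref{lem:apriori} and Theorem~\ref{th:couette} for $T_*=T_0$. Then $T_c\leqslant T_0$.

The triples $(a,T,\sigma)$ with $\Delta(\sigma)=0$, $\Re\sigma\geqslant0$ and $T\leqslant T_0$ form a nonempty compact set, by Lemma~\ref{lem:apriori} and the continuity of $\Delta$. Hence $T_c$ is positive and is attained. For $T=T_c$ no eigenvalue has a positive real part, since by Hurwitz's theorem such an eigenvalue would persist for slightly smaller $T$. By Theorem~\ref{th:couette}, an eigenvalue on the imaginary axis is real and simple, so it is the simple eigenvalue $\sigma=0$.

The last assertion is Theorem~\ref{th:couette} with $T_*=NT_0$.
\end{proof}

The same proof applies to the small-gap equations. In the range described by Theorem~\ref{th:principle}, eigenvalues can therefore enter the right half-plane only through the origin, and only one at a time for each wave number. In particular, no axisymmetric Hopf bifurcation from the Couette flow can occur in this range.

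\end{document}
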